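\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition} \newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\lesa}{\lesssim}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Bilinear Restriction without Induction on Scales]{Bilinear
Restriction Estimates in Quadratic Variation Norms without Induction
on Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short and self-contained proof is given of the bilinear Fourier
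restriction theorem of Candy and Herr, for general phases and functions
of bounded quadratic variation, in the full range $p>\frac{n+3}{n+1}$.
The theorem for free waves is not assumed. The argument rests on one
almost orthogonality estimate for interactions at separated times,
which follows from the Cauchy--Schwarz inequality and a change of
variables. It needs no induction on scales, pigeonholing or
$\epsilon$-removal. It also gives a weak type endpoint bound for $U^2$
atoms, and it uses only $n+1$ derivatives of the phases.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

One of the basic facts of Fourier restriction theory is that the product
of two transversal waves has better integrability than the linear theory
predicts. The model case is the theorem of Wolff \cite{Wolff} for the
cone. If $n\g 2$, and $\widehat f$ and $\widehat g$ live on angularly
separated parts of the unit annulus, then
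\[
\big\| e^{it|\nabla|}f\, e^{it|\nabla|}g \big\|_{L^p_{t,x}(\RR^{1+n})}
\lesa \|f\|_{L^2_x}\|g\|_{L^2_x}, \qquad p>\tfrac{n+3}{n+1}.
\]
In nonlinear dispersive problems the two factors are only perturbations
of free waves, and at critical regularity one often controls no more
than their quadratic variation along the linear flow. Candy and Herr
\cite[Theorem 1.1]{CH} showed that this is enough, uniformly over a
large class of phases, and applied their theorem to the
Dirac-Klein-Gordon system. The purpose of this article is to give a
simple proof of that theorem. We do not revisit the application.

Let us fix the setting. Write $D=-i\nabla$, and let $\Lambda+r$ be the
open $r$-neighbourhood of a set $\Lambda\subset\RR^n$. A right
continuous function $\phi:\RR\to L^2_x(\RR^n)$ belongs to $V^2$ if
\[
\|\phi\|_{V^2}=\|\phi\|_{L^\infty_tL^2_x}
+\sup_{(t_i)}\Big(\sum_i\|\phi(t_i)-\phi(t_{i-1})\|_{L^2_x}^2\Big)^{\frac12}
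<\infty,
\]
the supremum being over increasing sequences of times. For a real phase
$\Phi$, the space $V^2_\Phi$ is defined by the norm
$\|u\|_{V^2_\Phi}=\|e^{-it\Phi(D)}u\|_{V^2}$. To two phases
$\Phi_1,\Phi_2:\RR^n\to\RR$ and two sets $\Lambda_1,\Lambda_2\subset\RR^n$
we attach the level sets
\[
\Sigma_j(\fh)=\{\xi\in\Lambda_j\cap(\Lambda_k+h)\mid
\Phi_j(\xi)=\Phi_k(\xi-h)+a\},\qquad \fh=(a,h)\in\RR^{1+n},
\]
where $\{j,k\}=\{1,2\}$ and $\Lambda_k+h$ is the translate by $h$. The
hypothesis of \cite{CH}, with parameters $\mb D_1,\mb D_2>0$ and
$N\in\mathbb N$, is the following.

\begin{assumption}\label{assump}
For both choices of $\{j,k\}=\{1,2\}$:
\begin{enumerate}
\item[(i)] whenever $\fh\in\RR^{1+n}$, $\xi,\xi'\in\Sigma_j(\fh)$ and
$\eta\in\Lambda_k$,
\[
\big|\big(\nabla\Phi_j(\xi)-\nabla\Phi_j(\xi')\big)\wedge
\big(\nabla\Phi_j(\xi)-\nabla\Phi_k(\eta)\big)\big|\g\mb D_1|\xi-\xi'|;
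\]
\item[(ii)] $\Phi_j\in C^N(\Lambda_j)$, and
$|\partial^\kappa\Phi_j|\les\mb D_2$ on $\Lambda_j$ for
$1\les|\kappa|\les N$.
\end{enumerate}
\end{assumption}

\begin{theorem}[Candy--Herr]\label{thm:main}
Given $n\g2$, $p>\frac{n+3}{n+1}$ and $\mb D_1,\mb D_2,\mb R_0>0$, there
is a constant $C$ with the following property. Suppose that
$\Lambda_1,\Lambda_2\subset\{\frac1{16}\les|\xi|\les16\}$ are convex,
that $\Lambda_j^*+\frac1{\mb R_0}\subset\Lambda_j$, and that Assumption
\ref{assump} holds with $N=n+1$. Then
\[
\|uv\|_{L^p_{t,x}(\RR^{1+n})}\les
C\|u\|_{V^2_{\Phi_1}}\|v\|_{V^2_{\Phi_2}}
\]
for all $u\in V^2_{\Phi_1}$ and $v\in V^2_{\Phi_2}$ such that
$\supp\widehat u(t)\subset\Lambda_1^*$ and
$\supp\widehat v(t)\subset\Lambda_2^*$ at all times.
\end{theorem}

The only change from the statement in \cite{CH} is that $N$, which
depends on $p$ there, is now equal to $n+1$. On the way we obtain a
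bound in weak $L^{\frac{n+3}{n+1}}$ for $U^2$ atoms, see
\eqref{eq:weak}.

We briefly review the earlier approaches. For free waves, Wolff's method
was carried over to the paraboloid by Tao \cite{Tao03}, and to more
general surfaces by Lee--Vargas \cite{LV}, among others. The proof in
\cite{CH} runs this method for $U^2$ atoms. It combines a wave packet
decomposition, an induction on scales, dyadic pigeonholing and a
counting argument for tubes, and it then removes the resulting loss by
means of a dispersive estimate. A second method goes back to Tao's
endpoint theorem for the cone \cite{Tao01}, and was developed for
general phases by Bejenaru \cite{Bej} and Candy \cite{Candy19}. There
the combinatorics gives way to wave tables and energy estimates across
conic surfaces, again inside an induction on scales. The passage from
free waves to $U^2$ is now known to be easy, either through vector
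valued estimates \cite[Remark 5.2]{CH}, \cite{Candy19}, or by
randomisation \cite{Candy20}. The difficulty of Theorem \ref{thm:main}
therefore lies in the estimate for free waves. For these, strong type
endpoint bounds have also been proved, by J.~Lee \cite{JLee} and Yang
\cite{Yang} for the paraboloid, and in a recent preprint of Temur
\cite{Temur}, who uses polynomial partitioning to treat curved surfaces
subject to a signature condition.

Our proof works with the dual form $\int Fu\overline v$. The main point,
Theorem \ref{thm:sep}, is that the $\Phi_2$-waves generated by the source
$Fu$ during two time intervals at distance $R$ are almost orthogonal:
their inner product is $\mc O(R^{-\frac{n-1}2}\|F\|_{L^2}^2)$. This bound
has no $R^\epsilon$ loss and is summable over dyadic distances. It allows
us to replace first $v$, and then $u$, by waves whose pieces live for a
time at most $R$. For such waves the energy bound suffices, and we arrive
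at
\[
\Big|\int Fu\overline v\,dx\,dt\Big|\lesa
R\|F\|_{L^\infty_{t,x}}+R^{-\frac{n-1}4}\|F\|_{L^2_{t,x}}
\]
for atoms $u,v$ and all $R\g1$. Optimising in $R$ gives the exponent
$\frac{n+3}{n+1}$. There is no induction, no localisation in space, and no
selection of tubes. All that remains of the wave packet decomposition
is the kernel bound in Lemma \ref{lem:kernel}.

Several ingredients come from the works above. The use of the frequency
scale $R^{-\frac12}$, and the observation that the Fourier supports
confine the relevant directions to a hypersurface, are taken from
\cite{Wolff,Tao03}. Lemma \ref{lem:change} is a continuous counterpart
of the bush count in \cite[Lemma 8.1]{Tao03} and
\cite[Section 4.3]{CH}. The Cauchy--Schwarz step in Section
\ref{sect:sep} can be viewed as a dual and symmetric version of the
weighted inequality behind the wave tables of \cite{Tao01}. The double
$TT^*$ argument in Section \ref{sect:glob} is modelled on the
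globalisation arguments in \cite{TV,KRT} and especially
\cite[Section 5]{CH}, combined with a Whitney decomposition in time as in
Keel--Tao \cite{KT}. The step from atoms to $V^2$ is that of \cite{CH},
based on \cite{KoT,HHK}. The new elements are Theorem \ref{thm:sep}, and
the observation that with it in place of the dispersive estimate, the
globalisation argument proves the whole theorem.

The article is arranged as follows. Section \ref{sect:assu} extracts
from Assumption \ref{assump} the one geometric inequality we need.
Section \ref{sect:atoms} contains two standard lemmas on kernels and
atoms, with proofs. Section \ref{sect:sep} proves the estimate for
separated times, and Section \ref{sect:glob} deduces Theorem
\ref{thm:main}.

\section{On Assumption \ref{assump}: Geometric Consequences}\label{sect:assu}

From now on the sets and phases are as in Theorem \ref{thm:main}, and we
may take $\mb R_0\g1$. Implicit constants depend only on
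$n,\mb D_1,\mb D_2,\mb R_0$, and in the very last step also on $p$. The
hypotheses are symmetric in the indices $1$ and $2$, so each statement
below remains true when they are exchanged. Put
\[
r_0=\frac1{4\mb R_0},\qquad \Omega_j=\Lambda_j^*+2r_0.
\]
The sets $\Omega_j$ are open and bounded, and
$\Omega_j+r_0\subset\Lambda_j$.

\subsection{Transversality}
We first check that the two group velocities stay apart, as was noted in
\cite{CH}.

\begin{lemma}\label{lem:trans}
If $\xi\in\Omega_1$ and $\eta\in\Omega_2$, then
$|\nabla\Phi_1(\xi)-\nabla\Phi_2(\eta)|\approx1$.
\end{lemma}

\begin{proof}
The upper bound is contained in (ii). Let $h=\xi-\eta$ and let
$\epsilon>0$ be small. Since $n\g2$, the sphere $|\zeta-\xi|=\epsilon$ is
connected. By the intermediate value theorem, the function
$\Phi_1(\zeta)-\Phi_2(\zeta-h)$ takes the same value $a$ at two
antipodal points $\zeta,\zeta'$ of this sphere. Both lie in
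$\Sigma_1(a,h)$, so (i) and (ii) give
\[
\mb D_1|\zeta-\zeta'|\lesa
|\zeta-\zeta'|\,|\nabla\Phi_1(\zeta)-\nabla\Phi_2(\eta)|.
\]
Divide by $|\zeta-\zeta'|$ and let $\epsilon\to0$.
\end{proof}

\subsection{A Change of Variables}
The space-time frequency needed to turn a $\Phi_1$-wave of frequency
$\xi$ into a $\Phi_2$-wave of frequency $\eta$ is
\[
\fh(\xi,\eta)=\big(\Phi_2(\eta)-\Phi_1(\xi),\,\eta-\xi\big)\in\RR^{1+n}.
\]
Condition (i) says that once $\fh(\xi,\eta)$ is known, $\eta$ is a
Lipschitz function of the direction of its group velocity relative to
any fixed $\Phi_1$-wave. The next lemma is an integrated form of this
remark.

\begin{lemma}\label{lem:change}
Let $\xi'\in\Omega_1$, and let $G$ on $\RR^{1+n}$ and $H$ on $\RR^n$ be
nonnegative Borel functions. Then
\[
\int_{\Omega_1}\int_{\Omega_2}G\big(\fh(\xi,\eta)\big)
\int_\RR H\big(s[\nabla\Phi_1(\xi')-\nabla\Phi_2(\eta)]\big)|s|^{n-1}
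\,ds\,d\eta\,d\xi\lesa\|G\|_{L^1(\RR^{1+n})}\|H\|_{L^1(\RR^n)}.
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the $(n-1)$-dimensional Hausdorff measure. For
$\eta\in\Omega_2$ and $\theta\in\mathbb S^{n-1}$ set
\[
\nu(\eta)=\nabla\Phi_1(\xi')-\nabla\Phi_2(\eta),\qquad
\omega(\eta)=\frac{\nu(\eta)}{|\nu(\eta)|},\qquad
H^*(\theta)=\int_\RR H(s\theta)|s|^{n-1}\,ds.
\]
By Lemma \ref{lem:trans} we have $|\nu|\approx1$, so the integral in $s$
in the statement is comparable to $H^*(\omega(\eta))$. If
$\eta,\eta'\in\Sigma_2(\fh)\cap\Omega_2$, then (i) gives
\[
|\omega(\eta)-\omega(\eta')|\g|\omega(\eta)\wedge\omega(\eta')|
\approx\big|\big(\nu(\eta)-\nu(\eta')\big)\wedge\nu(\eta)\big|
\g\mb D_1|\eta-\eta'|.
\]
Thus the restriction of $\omega$ to $\Sigma_2(\fh)\cap\Omega_2$ is
injective and has a Lipschitz inverse. A map with Lipschitz constant $L$
increases $\sigma$ by a factor of at most $L^{n-1}$. Using polar
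coordinates, we obtain, uniformly in $\fh$,
\begin{equation}\label{eq:polar}
\int_{\Sigma_2(\fh)\cap\Omega_2}H^*(\omega(\eta))\,d\sigma(\eta)
\lesa\int_{\mathbb S^{n-1}}H^*\,d\sigma=2\|H\|_{L^1}.
\end{equation}
Now substitute $h=\eta-\xi$ for $\xi$. For fixed $h$, the function
$\Psi(\eta)=\Phi_2(\eta)-\Phi_1(\eta-h)$ on the open set
$\Omega_2\cap(\Omega_1+h)$ satisfies $|\nabla\Psi|\approx1$ by Lemma
\ref{lem:trans}, and its level set $\{\Psi=a\}$ lies in
$\Sigma_2(a,h)\cap\Omega_2$. The coarea formula
$d\eta=|\nabla\Psi|^{-1}d\sigma(\eta)\,da$ therefore bounds the integral
in the statement by a constant times
\[
\int_{\RR^{1+n}}G(\fh)\int_{\Sigma_2(\fh)\cap\Omega_2}
H^*(\omega(\eta))\,d\sigma(\eta)\,d\fh,
\]
and \eqref{eq:polar} finishes the proof.
\end{proof}

\section{Frequency Localisation and Atoms}\label{sect:atoms}

By mollifying the indicator function of $\Lambda_j^*+\frac{r_0}2$, we
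obtain $m_j\in C_0^\infty(\Lambda_j^*+r_0)$ with $0\les m_j\les1$, with
$m_j=1$ on $\Lambda_j^*$, and with derivatives up to order $n+1$ of size
$\mc O(1)$. Define
\[
S_j(t)=e^{it\Phi_j(D)}m_j(D).
\]
As the support of $m_j$ is bounded, every $f\in L^2_x$ satisfies
\begin{equation}\label{eq:energy}
\|S_j(t)f\|_{L^2_x}\les\|f\|_{L^2_x},\qquad
\|S_j(t)f\|_{L^\infty_x}\lesa\|f\|_{L^2_x}.
\end{equation}

\subsection{A Kernel Bound}\label{subsect:kernel}
Fix a real $\rho\in C_0^\infty(\{|\xi|<1\})$ with $\int\rho^2=1$. Given
$R\g1$, let
\[
\delta=r_0R^{-\frac12},\qquad P_\xi=\rho\Big(\frac{D-\xi}\delta\Big),
\qquad w(x)=\delta^n(1+\delta|x|)^{-n-1}.
\]
The weight $w$ is even and $\int w\approx1$. If
$\supp\widehat f\subset\supp m_j$, then $P_\xi f=0$ for
$\xi\notin\Omega_j$, and hence
\begin{equation}\label{eq:resolution}
f=\delta^{-n}\int_{\Omega_j}P_\xi^2f\,d\xi,\qquad
\|f\|_{L^2_x}^2=\delta^{-n}\int_{\Omega_j}\|P_\xi f\|_{L^2_x}^2\,d\xi.
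\end{equation}
Over times of order $R$, each piece moves at its group velocity.

\begin{lemma}\label{lem:kernel}
Let $\xi\in\Omega_j$ and $s\in\RR$. The convolution kernel $k$ of either
of the operators $e^{is\Phi_j(D)}P_\xi$ and
$e^{is\Phi_j(D)}m_j(D)^2P_\xi^2$ obeys
\begin{equation}\label{eq:kernel}
|k(x)|\lesa\big(1+\tfrac{|s|}R\big)^{n+1}\,w\big(x+s\nabla\Phi_j(\xi)\big).
\end{equation}
Moreover, if $u(t)=S_j(t)f$, then for all $(t,x)\in\RR^{1+n}$
\begin{equation}\label{eq:transport}
|P_\xi^2u(t+s,x)|^2\lesa\big(1+\tfrac{|s|}R\big)^{2n+2}\,
\big(w*|P_\xi u(t)|^2\big)\big(x+s\nabla\Phi_j(\xi)\big).
\end{equation}
\end{lemma}

\begin{proof}
Writing the frequency variable as $\xi+\delta\zeta$, we have
\[
|k(x)|=\Big(\frac\delta{2\pi}\Big)^n\Big|\int
e^{i\delta(x+s\nabla\Phi_j(\xi))\cdot\zeta}\,e^{isQ(\zeta)}b(\zeta)\,d\zeta\Big|,
\qquad
Q(\zeta)=\Phi_j(\xi+\delta\zeta)-\Phi_j(\xi)-\delta\zeta\cdot\nabla\Phi_j(\xi),
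\]
where $b$ is supported in the unit ball and $\|b\|_{C^{n+1}}\lesa1$. By
(ii), on the unit ball all derivatives of $Q$ of order at most $n+1$ are
$\mc O(\delta^2)=\mc O(R^{-1})$. Thus
$\|e^{isQ}b\|_{C^{n+1}}\lesa(1+|s|/R)^{n+1}$, and $n+1$ integrations by
parts give \eqref{eq:kernel}. For \eqref{eq:transport}, note that
$P_\xi^2u(t+s)=k*P_\xi u(t)$, where $k$ is the kernel of
$e^{is\Phi_j(D)}P_\xi$, and use the Cauchy--Schwarz inequality in the form
$|k*g|^2\les\|k\|_{L^1}\,|k|*|g|^2$.
\end{proof}

\subsection{Atoms}
It is convenient to build the frequency cutoff into the usual $U^2$
atoms.

\begin{definition}
A \emph{$\Phi_j$-atom} is a function
$u=\sum_{J\in\mc J}\ind_J(t)S_j(t)f_J$, where $\mc J$ is a finite family
of disjoint bounded intervals and $\sum_J\|f_J\|_{L^2_x}^2\les1$. We call
it \emph{$R$-short} if every $J\in\mc J$ has length at most $R$.
\end{definition}

By \eqref{eq:energy}, every atom satisfies $\|u\|_{L^\infty_{t,x}}\lesa1$,
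and
\begin{equation}\label{eq:short}
\|u\|_{L^2_{t,x}}\les R^{\frac12}\qquad\text{if $u$ is $R$-short.}
\end{equation}
The following decomposition is due to Koch--Tataru
\cite[Lemma 6.4]{KoT}, see also \cite[Proposition 2.5]{HHK}.

\begin{lemma}\label{lem:V2}
Let $T>0$, $\|u\|_{V^2_{\Phi_j}}\les1$, and
$\supp\widehat u(t)\subset\Lambda_j^*$ for all $t$. Then there are
$\Phi_j$-atoms $u_k$ with $\|u_k\|_{L^\infty_{t,x}}\lesa2^{-k}$ such that
$u=5\sum_{k\g0}u_k$ on $[-T,T)\times\RR^n$.
\end{lemma}

\begin{proof}
Let $\phi(t)=e^{-it\Phi_j(D)}u(t)$, so that $u(t)=S_j(t)\phi(t)$. For fixed
$k\g0$ put $t_0=-T$ and, as long as $t_i$ is finite,
\[
t_{i+1}=\inf\{t>t_i\mid\|\phi(t)-\phi(t_i)\|_{L^2_x}>2^{-k}\}.
\]
Right continuity shows that $t_{i+1}>t_i$, and that
$\|\phi(t_{i+1})-\phi(t_i)\|_{L^2_x}\g2^{-k}$ if $t_{i+1}<\infty$. So at
most $4^k$ of the times $t_1,t_2,\dots$ are finite. On $[-T,T)$, the step
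function $\phi_k=\sum_i\ind_{[t_i,t_{i+1})}\phi(t_i)$ stays within
$2^{-k}$ of $\phi$ in $L^2_x$. Set $\phi_{-1}=0$. Then
$\phi_k-\phi_{k-1}$ has at most $2\cdot4^k$ steps in $[-T,T)$, and its
values have norm at most $3\cdot2^{-k}$. Their squared norms add up to at
most $18$. In view of \eqref{eq:energy}, we may take
$u_k=\frac15\ind_{[-T,T)}(t)S_j(t)(\phi_k-\phi_{k-1})(t)$.
\end{proof}

\section{An Estimate for Separated Times}\label{sect:sep}

This section is the heart of the argument. It concerns free waves only.

\begin{theorem}\label{thm:sep}
Let $R\g1$, and let $I,I'$ be intervals with $R\les|t-t'|\les4R$ for all
$t\in I$ and $t'\in I'$. Suppose that $F,F'\in L^2(\RR^{1+n})$ vanish
outside $I\times\RR^n$ and $I'\times\RR^n$ respectively, and let
$u(t)=S_1(t)f$ and $u'(t)=S_1(t)f'$ with $f,f'\in L^2_x$. Then
\begin{equation}\label{eq:sep}
\begin{split}
\Big|\Big\langle\int_IS_2(t)^*(Fu)(t)\,dt,\,
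\int_{I'}&S_2(t')^*(F'u')(t')\,dt'\Big\rangle_{L^2_x}\Big|\\
&\lesa R^{-\frac{n-1}2}\|F\|_{L^2_{t,x}}\|F'\|_{L^2_{t,x}}
\|f\|_{L^2_x}\|f'\|_{L^2_x}.
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
We use $\delta$, $P_\xi$ and $w$ from Subsection \ref{subsect:kernel},
and write $z=(t,x)$ and $z'=(t',x')$.

\medskip

\textbf{Step 1: From separated supports to a smooth cutoff.}
Fix a Schwartz function $\psi$ on $\RR$ which has no zeros in $[-4,4]$
and has $\supp\widehat\psi\subset[-1,1]$. Let $\chi(s)=s^{n-1}\psi(s)$.
Then
\begin{equation}\label{eq:chi}
\supp\widehat\chi\subset[-1,1],\qquad
(1+|s|)^{3n+3}|\chi(s)|\lesa|s|^{n-1}.
\end{equation}
Let $K(s,\cdot)$ be the convolution kernel of
$\chi(\frac sR)e^{is\Phi_2(D)}m_2(D)^2$. By \eqref{eq:resolution} and
\eqref{eq:kernel} we have $K\in L^1(\RR^{1+n})$, so that, with the
convolution taken in space-time,
\[
\mc B(F,F')=\big\langle K*(Fu),\,F'u'\big\rangle_{L^2_{t,x}}
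\]
is defined for all $F,F'\in L^2(\RR^{1+n})$. Choose
$\beta\in C_0^\infty(\RR)$ with $\beta\chi=1$ on $\{1\les|s|\les4\}$. We
insert the factor $(\beta\chi)(\frac{t'-t}R)=1$ in \eqref{eq:sep} and apply
Fourier inversion to $\beta$. Since
$S_2(t')S_2(t)^*=e^{i(t'-t)\Phi_2(D)}m_2(D)^2$, the inner product in
\eqref{eq:sep} equals
\[
\frac1{2\pi}\int_\RR\widehat\beta(\lambda)\,
\mc B\big(e^{-i\lambda t/R}F,\,e^{-i\lambda t/R}F'\big)\,d\lambda.
\]
As $\widehat\beta\in L^1$, it suffices to bound $|\mc B(F,F')|$ by the
right hand side of \eqref{eq:sep}. We do so for arbitrary
$F,F'\in L^2(\RR^{1+n})$.

\medskip

\textbf{Step 2: Frequency localisation.}
Let $K_\eta=P_\eta^2K$, $u_\xi=P_\xi^2u$ and $u'_{\xi'}=P_{\xi'}^2u'$. By
\eqref{eq:resolution},
\begin{equation}\label{eq:expand}
\mc B(F,F')=\delta^{-3n}\int_{\Omega_1\times\Omega_1\times\Omega_2}
\big\langle K_\eta*(Fu_\xi),\,F'u'_{\xi'}\big\rangle_{L^2_{t,x}}
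\,d\xi\,d\xi'\,d\eta.
\end{equation}
The integrals converge absolutely, because the $K_\eta$ are bounded in
$L^1_{t,x}$, and the $u_\xi$ and $u'_{\xi'}$ are bounded in
$L^\infty_{t,x}$. The space-time Fourier transform of $K_\eta$ at
$(\tau,\zeta)$ is
\[
R\,\widehat\chi\big(R(\tau-\Phi_2(\zeta))\big)\,m_2(\zeta)^2\,
\rho\big(\tfrac{\zeta-\eta}\delta\big)^2.
\]
Since $R^{-1}\lesa\delta$, it is supported within distance $C_0\delta$ of
$(\Phi_2(\eta),\eta)$, for some $C_0\lesa1$. Likewise, the space-time
Fourier transforms of $u_\xi$ and $u'_\xi$ are supported within distance
$C_0\delta$ of $(\Phi_1(\xi),\xi)$.

For $\fh\in\RR^{1+n}$, let $F_\fh$ be obtained from $F$ by restricting its
space-time Fourier transform to the ball of radius $3C_0\delta$ about
$\fh$, and define $F'_\fh$ in the same way. The function $F_\fh(z)$ is
continuous in $(\fh,z)$, and Plancherel's theorem gives
\begin{equation}\label{eq:orth}
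\int_{\RR^{1+n}}\|F_\fh\|_{L^2_{t,x}}^2\,d\fh
\lesa\delta^{n+1}\|F\|_{L^2_{t,x}}^2.
\end{equation}
The Fourier transforms of $(F-F_{\fh(\xi,\eta)})u_\xi$ and
$(F'-F'_{\fh(\xi',\eta)})u'_{\xi'}$ vanish on the Fourier support of
$K_\eta$. Hence we may replace $F$ by $F_{\fh(\xi,\eta)}$ and $F'$ by
$F'_{\fh(\xi',\eta)}$ in the integrand of \eqref{eq:expand}. Taking
absolute values,
\begin{equation}\label{eq:abs}
|\mc B(F,F')|\les\int|F_{\fh(\xi,\eta)}(z)|\,|u_\xi(z)|\,
|F'_{\fh(\xi',\eta)}(z')|\,|u'_{\xi'}(z')|\,d\mu,
\end{equation}
where $d\mu=\delta^{-3n}|K_\eta(z'-z)|\,dz\,dz'\,d\xi\,d\xi'\,d\eta$.

\medskip

\textbf{Step 3: Cauchy--Schwarz.}
We pair each of $F$ and $F'$ with the wave at the \emph{other} point.
This turns \eqref{eq:abs} into $|\mc B(F,F')|^2\les XX'$, where
\[
X=\int|F_{\fh(\xi,\eta)}(z)|^2|u'_{\xi'}(z')|^2\,d\mu,\qquad
X'=\int|F'_{\fh(\xi',\eta)}(z')|^2|u_\xi(z)|^2\,d\mu.
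\]
To estimate $X$, fix $z=(t,x)$ and $\xi'$, and put
\[
W=w*|P_{\xi'}u'(t)|^2,\qquad H(y)=(w*W)(x+y),\qquad
G(\fh)=|F_\fh(z)|^2.
\]
These functions do not depend on $\xi$ or $\eta$, and
$\|H\|_{L^1}\lesa\|P_{\xi'}u'(t)\|_{L^2_x}^2$. Write $z'=z+(s,y)$. Applying
\eqref{eq:kernel} to $K_\eta$ and \eqref{eq:transport} to $u'_{\xi'}$, and
then using \eqref{eq:chi}, we get
\begin{align*}
\int|K_\eta(z'-z)|\,|u'_{\xi'}(z')|^2\,dz'
&\lesa\int_\RR\Big|\frac sR\Big|^{n-1}\int_{\RR^n}
w\big(y+s\nabla\Phi_2(\eta)\big)\,W\big(x+y+s\nabla\Phi_1(\xi')\big)\,dy\,ds\\
&=R^{1-n}\int_\RR
H\big(s[\nabla\Phi_1(\xi')-\nabla\Phi_2(\eta)]\big)|s|^{n-1}\,ds.
\end{align*}
We multiply by $G(\fh(\xi,\eta))$ and integrate in $\xi$ and $\eta$, which
is exactly the situation of Lemma \ref{lem:change}. We then integrate in
$\xi'$ and $z$ by means of \eqref{eq:resolution} and \eqref{eq:orth}. The
result is
\begin{align*}
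X&\lesa\delta^{-3n}R^{1-n}\int_{\RR^{1+n}}
\Big(\int_{\RR^{1+n}}|F_\fh(z)|^2\,d\fh\Big)
\Big(\int_{\Omega_1}\|P_{\xi'}u'(t)\|_{L^2_x}^2\,d\xi'\Big)\,dz\\
&\lesa\delta^{-3n}R^{1-n}\cdot\delta^{n+1}\|F\|_{L^2_{t,x}}^2
\cdot\delta^n\|f'\|_{L^2_x}^2
\approx R^{-\frac{n-1}2}\|F\|_{L^2_{t,x}}^2\|f'\|_{L^2_x}^2.
\end{align*}
The bounds used for $K_\eta(s,y)$ are unchanged under
$(s,y)\mapsto(-s,-y)$. The same computation with primed and unprimed
variables exchanged therefore gives
$X'\lesa R^{-\frac{n-1}2}\|F'\|_{L^2_{t,x}}^2\|f\|_{L^2_x}^2$, and
\eqref{eq:sep} follows.
\end{proof}

\section{The Global Estimate}\label{sect:glob}

Summing Theorem \ref{thm:sep} over all dyadic separations larger than $R$
shows that, when tested against a fixed function, an atom can be traded
for an $R$-short one.

\begin{lemma}\label{lem:shorten}
Let $R\g1$ and $F\in L^2(\RR^{1+n})$. For any $\Phi_1$-atom $u$ and any
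$\Phi_2$-atom $v$, there is an $R$-short $\Phi_2$-atom $\tilde v$ such
that
\[
\Big|\int Fu\overline v\,dx\,dt\Big|\lesa
\Big|\int Fu\overline{\tilde v}\,dx\,dt\Big|
+R^{-\frac{n-1}4}\|F\|_{L^2_{t,x}}.
\]
\end{lemma}

\begin{proof}
Let $u=\sum_J\ind_JS_1(t)f_J$ and $v=\sum_L\ind_LS_2(t)g_L$. For a
bounded interval $I$ we abbreviate
\[
A(I)=\int_IS_2(t)^*(Fu)(t)\,dt\in L^2_x,\qquad
\|F\|_I=\|F\|_{L^2(I\times\RR^n)}.
\]
Suppose that $r\g1$ and $r\les|t-t'|\les4r$ on $I\times I'$. We apply
Theorem \ref{thm:sep} to each pair of steps of $u$. Since
$\sum_J\|F\|_{I\cap J}\|f_J\|_{L^2_x}\les\|F\|_I$, and similarly for $I'$,
this gives
\begin{equation}\label{eq:sep-atom}
|\langle A(I),A(I')\rangle_{L^2_x}|\lesa r^{-\frac{n-1}2}\|F\|_I\|F\|_{I'}.
\end{equation}

For $r\in\{R,2R,4R,\dots\}$ let $\mc I_r=\{[ir,(i+1)r)\mid i\in\ZZ\}$. Call
two intervals in $\mc I_r$ \emph{close} if they are equal or adjacent, and
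write $I\sim I'$ if they are not close but their parents in $\mc I_{2r}$
are. The plane is the disjoint union of the squares $I\times I'$ with
$I,I'\in\mc I_R$ close, and the squares $I\times I'$ with $I\sim I'$ in
some $\mc I_r$. On the latter we have $r\les|t-t'|\les4r$. Each interval
has at most three partners of either kind. Expanding
$\|A(L)\|_{L^2_x}^2$ accordingly and using \eqref{eq:sep-atom}, we find
\begin{align*}
\|A(L)\|_{L^2_x}^2
&\lesa\sum_{I\in\mc I_R}\|A(L\cap I)\|_{L^2_x}^2
+\sum_r r^{-\frac{n-1}2}\sum_{\substack{I,I'\in\mc I_r\\ I\sim I'}}
\|F\|_{L\cap I}\|F\|_{L\cap I'}\\
&\lesa\sum_{I\in\mc I_R}\|A(L\cap I)\|_{L^2_x}^2
+R^{-\frac{n-1}2}\|F\|_L^2,
\end{align*}
where the series in $r$ converges because $n\g2$. Let $M\g0$ be defined
by the finite sum $M^2=\sum_L\sum_{I\in\mc I_R}\|A(L\cap I)\|_{L^2_x}^2$.
Then
\[
\Big|\int Fu\overline v\,dx\,dt\Big|^2
=\Big|\sum_L\langle A(L),g_L\rangle_{L^2_x}\Big|^2
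\les\sum_L\|A(L)\|_{L^2_x}^2
\lesa M^2+R^{-\frac{n-1}2}\|F\|_{L^2_{t,x}}^2.
\]
If $M=0$, take $\tilde v=0$. Otherwise
\[
\tilde v=M^{-1}\sum_L\sum_{I\in\mc I_R}\ind_{L\cap I}(t)\,S_2(t)A(L\cap I)
\]
is an $R$-short $\Phi_2$-atom with $\int Fu\overline{\tilde v}\,dx\,dt=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $p_0=\frac{n+3}{n+1}$.

\medskip

\textbf{Step 1: From short atoms to all atoms.}
We claim that for every $\Phi_1$-atom $u$ and every $\Phi_2$-atom $v$,
\begin{equation}\label{eq:weak}
\big|\{(t,x)\in\RR^{1+n}\mid|uv|>\lambda\}\big|\lesa\lambda^{-p_0},
\qquad\lambda>0.
\end{equation}
Let $E$ be the set on the left. It has finite measure, since atoms belong
to $L^2_{t,x}$. Choose $F$ with $|F|=\ind_E$ and
$Fu\overline v=\ind_E|uv|$, and let $R\g1$. Lemma \ref{lem:shorten}
replaces $v$ by an $R$-short atom $\tilde v$. We have
$|\int Fu\overline{\tilde v}|=|\int\overline F\tilde v\overline u|$, so a
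second application, with the indices $1$ and $2$ exchanged, replaces $u$
by an $R$-short atom $\tilde u$. By \eqref{eq:short},
\[
\lambda|E|\les\int_E|uv|\,dx\,dt
\lesa\|\tilde u\|_{L^2_{t,x}}\|\tilde v\|_{L^2_{t,x}}
+R^{-\frac{n-1}4}|E|^{\frac12}
\les R+R^{-\frac{n-1}4}|E|^{\frac12}.
\]
If $|E|\g1$, the choice $R=|E|^{\frac2{n+3}}$ makes the last two terms
equal and gives $\lambda|E|\lesa|E|^{\frac2{n+3}}$. If $|E|<1$, the same
inequality follows from $\|uv\|_{L^\infty_{t,x}}\lesa1$. Since
$1-\frac2{n+3}=\frac1{p_0}$, this proves \eqref{eq:weak}.

\medskip

\textbf{Step 2: From atoms to $V^2_\Phi$.}
Let $u$ and $v$ be as in the theorem, with norms at most one. The case
$p=\infty$ follows from \eqref{eq:energy}, so let $p_0<p<\infty$. Fix
$T>0$, and let $u_k$ and $v_l$ be the atoms provided by Lemma
\ref{lem:V2}. Then $|u_kv_l|\les C_12^{-k-l}$ with $C_1\lesa1$, and
\eqref{eq:weak} yields
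\[
\|u_kv_l\|_{L^p_{t,x}}^p\lesa\int_0^{C_12^{-k-l}}\lambda^{p-p_0-1}\,d\lambda
\lesa2^{-(k+l)(p-p_0)}.
\]
Consequently
\[
\|uv\|_{L^p([-T,T)\times\RR^n)}\les25\sum_{k,l\g0}\|u_kv_l\|_{L^p_{t,x}}
\lesa\sum_{k,l\g0}2^{-(k+l)(1-\frac{p_0}p)}\lesa1.
\]
The constant does not depend on $T$, and letting $T\to\infty$ completes
the proof.
\end{proof}

\end{document}
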